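# Concurrency and Finite Alphabets: How Much Confusion Can a Nice Labelling Tolerate?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A labelling of an event structure is *nice* if events enabled in the same state have different labels. Rozoy and Thiagarajan conjectured that finitely many labels suffice whenever the number of simultaneously enabled events is bounded. The conjecture is false in general, and the known counterexamples all have confusion. We determine how much confusion it tolerates. The *shape* of a minimal conflict is the pair $p\le q$ that counts the causes which each of its two events has and the other lacks. The conjecture holds for the event structures with shapes in a prescribed set $S$ if and only if $p$ is bounded on $S$. The positive half contains the known conflict-free and hyperbolic cases. It also covers all confusion-free structures, for which the optimal number of labels in degree $n$ turns out to be $2^{2^{\Theta(n)}}$. The proof loosely parallels the recursive use of negative information by which Bruni, Melgratti and Montanari remove confusion from Petri nets.

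## 1. Introduction

An event structure describes a concurrent system by its events, their causes and their conflicts [NPW81]. To describe the same system by words over an alphabet, one must label the events so that no state offers two events with the same label. Such a labelling is called *nice*. It needs at least as many labels as the *degree*, which is the largest number of events enabled in one state. Rozoy and Thiagarajan conjectured that finite degree always allows a finite nice labelling [RT91].

The difficulty is that an event keeps its label in every run, while the events enabled beside it depend on choices made elsewhere. Take four events $\mathsf a,\mathsf b,\mathsf c,\mathsf d$, where $\mathsf a$ causes $\mathsf c$ and the minimal conflicts are $\mathsf a\,\#\,\mathsf d$ and $\mathsf b\,\#\,\mathsf c$. Whether $\mathsf b$ has an alternative depends on the concurrent event $\mathsf a$. This is the basic instance of *confusion*, and it will be our running example.

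The conjecture holds in degree two and for conflict-free structures [ABCR94], and in degree three when causality is tree-like [San10]. Chalopin and Chepoi report that it holds for hyperbolic domains, by a modification of an argument of Haglund [CC19, §2.1]. Chepoi refuted it in degree five [Che12], and Davies and Petyt recently refuted it in degree three [DP26]. For the related problem of embedding a domain in a finite product of trees, positive results are also known under restrictions on vertex links or on topology; see [DP26].

### Problem statement

Degree is now known to be the wrong parameter. Since conflict-free structures can be labelled, the natural question left open is: *for which kinds of conflict is the conjecture true?* To our knowledge, the literature does not decide it even for confusion-free structures, a standard class since [NPW81].

We make the question precise by classifying minimal conflicts according to their shape. In the running example, $\mathsf a\,\#\,\mathsf d$ has shape $(0,0)$ and $\mathsf b\,\#\,\mathsf c$ has shape $(0,1)$. We ask:

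1. Which sets of shapes guarantee a finite nice labelling?
2. How many labels are needed in the absence of confusion?

### Overview of the approach

Bruni, Melgratti and Montanari remove confusion by making negative information explicit [BMM19]. When a place is known to stay empty, they delete everything that depends on it and decompose the remainder again. Each choice is thereby replaced by copies, one for each context in which its alternatives are settled.

Their transformation adds causal dependencies, so a labelling of its output does not give a labelling of its input. We use a loosely similar recursion instead. We visit the events enabled in a state one at a time. For each of them, we delete what depends on the previously visited ones and record which of the remaining earlier events have occurred and which have not. We call this record a *context*.

The positive and negative information together make agreement between contexts transitive in each fixed direction. This lets us split the contexts into boundedly many forests. Along a branch of a forest decisions are sequential, so an on-line algorithm can assign the colours.

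Two further ideas are borrowed. Colouring a transitive crossing relation by height goes back to work on rectangles [AG60]. Running an on-line algorithm along the branches of a forest is the method of [KW17].

### Contribution

Call the supremum of $p$ over all shapes $(p,q)$ of a structure its *lag*. We prove the following.

- Degree $n\ge 2$ and lag $s$ allow a nice labelling with $2^{2^{O(n+ns\log n)}}$ labels (Theorem 4.2).
- Confusion-free structures of degree $n$ need $2^{2^{\Theta(n)}}$ labels in the worst case (Corollary 5.3).
- Every set of shapes on which $p$ is unbounded admits a counterexample of degree at most eight (Theorem 6.2).

### Structure of the paper

Section 2 gives the definitions. Section 3 develops the recursion on contexts, and Section 4 derives the labelling. Section 5 contains the lower bound and Section 6 the counterexamples. Proofs are collected in the appendices.

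## 2. Preliminaries

### 2.1. Event structures

An *event structure* $(E,\le,\#)$ consists of a partial order in which each set ${\downarrow}e=\{f:f\le e\}$ is finite, and an irreflexive symmetric relation $\#$ such that $e\,\#\,f\le g$ implies $e\,\#\,g$. The *past* of $e$ is $[e)={\downarrow}e\setminus\{e\}$, and its *rank* is $r(e)=|[e)|$. Following the notation of [BMM19], we write $E\ominus h=\{e:h\not\le e\}$.

A *configuration* is a finite, downward closed, conflict-free set. Two configurations are *compatible* if their union is a configuration. An event is in conflict with a set if it is in conflict with one of its members.

An event $e\notin z$ is *enabled* at a configuration $z$ if $z\cup\{e\}$ is a configuration. We write $\mathrm{en}(z)$ for the set of such events. The *degree* is the supremum of $|\mathrm{en}(z)|$.

Two distinct events are *co-initial* if some configuration enables both. A labelling is *nice* if co-initial events have different labels. Co-initial events in conflict are called *rivals*; these pairs are the minimal conflicts.

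### 2.2. Shapes, confusion and lag

**Definition 2.1 (Shape and lag).** The *shape* of a pair of rivals $e,f$ is the pair $(p,q)$, with $p\le q$, formed by the numbers $|[e)\setminus[f)|$ and $|[f)\setminus[e)|$. The *lag* of an event structure is the supremum of $p$ over its shapes, or $0$ if it has no conflicts.

A structure is *confusion-free* if all its shapes are $(0,0)$ and the relation "equal or rivals" is transitive. Lag zero is much weaker: it only asks that rivals have nested pasts.

Until the end of Section 4 we fix a structure of degree at most $n\ge2$ and lag at most $s$, and we put
$$w=(ns+2)^{n^2},\qquad L=(n+1)^{s+1}.$$
Each rank contains finitely many events. We can therefore fix an enumeration $\lhd$ of $E$ by nondecreasing rank. A rival $g$ of $e$ is *senior* if $g\lhd e$. In that case $|[g)\setminus[e)|\le s$.

We write $e\ll f$ if there are events $e=e_0<e_1<\dots<e_{s+1}=f$.

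**Lemma 2.2.**

1. If configurations $z,z'$ are not compatible, some $e\in z$ and $f\in z'$ are rivals. Hence, if $z,z'$ are compatible and $b\in\mathrm{en}(z)$ is in conflict with $z'$, then $b$ has a rival in $z'$.
2. An antichain contained in a configuration has at most $n$ events.
3. If $e\ll g$ and $g$ is a senior rival of $f$, then $e<f$.

**Lemma 2.3 (Few incomparable pasts).** Let $B$ be a finite set of events whose pasts are pairwise incomparable under inclusion. Suppose that the union of these pasts is a configuration containing no senior rival of any member of $B$. Then $|B|\le w$.

### 2.3. On-line chain partitions

**Theorem 2.4 (Felsner [Fel97]).** Suppose that a poset of width at most $w$ is presented one element at a time, each element being maximal when it arrives. A deterministic algorithm can assign each element, on arrival and irrevocably, to one of $\binom{w+1}{2}$ chains.

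## 3. From Configurations to Chains

### 3.1. Active and clean indices

List $\mathrm{en}(z)$ as $a_1(z)\lhd a_2(z)\lhd\cdots$. When two configurations $z,z'$ are in view, we write $a_j$ and $a'_j$.

**Definition 3.1.** Let $z,z'$ be compatible configurations, each enabling at least $j$ events. The index $j$ is *active* if $a_j\in z'$ or $a'_j\in z$. It is *clean* if:

- **(C1)** $a_j$ is not in conflict with $[a'_j)$, and $a'_j$ is not in conflict with $[a_j)$;
- **(C2)** $a_j$ has no senior rival in $z'$, and $a'_j$ has no senior rival in $z$.

An active index satisfies (C1), because $z'\cup\{a'_j\}$ or $z\cup\{a_j\}$ contains both events.

The aim of this section is the following result.

**Proposition 3.2.** There is a colouring $\kappa$ of the configurations, with at most $M=w^{3\cdot4^n}2^{2^nL}$ colours, that has the following property. Let $z,z'$ be compatible and of the same colour. If $j$ is clean and every active index below $j$ is clean, then
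$$a_j=a'_j\quad\text{or}\quad a_j\ll a'_j\quad\text{or}\quad a'_j\ll a_j .$$

**Example 3.3.** Order the running example by $\mathsf a\lhd\mathsf d\lhd\mathsf b\lhd\mathsf c$. The configurations $\{\mathsf a\}$ and $\{\mathsf b\}$ enable $(\mathsf b,\mathsf c)$ and $(\mathsf a,\mathsf d)$ respectively. Index 1 is active and clean, while index 2 is neither. Since $\mathsf a$ and $\mathsf b$ are concurrent, $\kappa$ must separate the two configurations.

Let $J\subseteq\{1,\dots,n\}$ be nonempty, with largest element $j$. Call compatible configurations $z,z'$ *$J$-linked* if every index in $J$ is clean and every active index below $j$ lies in $J$. They are then $J'$-linked for every nonempty initial segment $J'$ of $J$.

Consider the configurations $z$ that enable at least $j$ events. By induction on $|J|$, we give each of them a colour $\kappa_J(z)$ and a causally increasing sequence $\gamma_J(z)$ ending in $a_j(z)$, so that the following holds.

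> $(\mathrm I_J)$ If $z,z'$ are $J$-linked and $\kappa_{J'}(z)=\kappa_{J'}(z')$ for every nonempty initial segment $J'$ of $J$, including $J$, then one of $\gamma_J(z),\gamma_J(z')$ is a prefix of the other.

### 3.2. Contexts

Fix $J$ with $|J|=k+1$. Let $J_1,\dots,J_k$ be its nonempty proper initial segments, and assume that these have been treated. For $k=0$ nothing is assumed.

**Definition 3.4 (Context).** Given $z$, let $b=a_j(z)$. Put
$$p_0=r(b),\qquad R_0=\{e:r(e)<p_0\}.$$
For $1\le i\le k$, let $\delta_i$ be the shortest prefix of $\gamma_{J_i}(z)$ that is not contained in $[b)$. Let $p_i$ be its length and $h_i$ its last event, and put $R_i=E\ominus h_i$. Finally, put
$$R=R_0\cap\dots\cap R_k,\qquad y=z\cap R.$$
The *context* of $z$ is $\nu=(b,\delta_1,\dots,\delta_k,y)$. Its *position* is $\mathbf p=(p_0,\dots,p_k)$.

The prefix $\delta_i$ exists because the last event of $\gamma_{J_i}(z)$ is not in $z$. Each $R_i$ is downward closed and contains $[b)$. Hence $y$ is a configuration that enables $b$. The set $y$ is the positive information of the context, and $R\setminus y$ is its negative information.

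**Example 3.5.** Take $z=\{\mathsf a\}$ and $J=\{1,2\}$ in the running example. Then $b=\mathsf c$, $\delta_1=(\mathsf b)$, $R=\{\mathsf a,\mathsf d\}$ and $y=\{\mathsf a\}$. The context records that $\mathsf a$ occurs and $\mathsf d$ does not, and it leaves $\mathsf b$ undecided.

The components of contexts $\nu',\nu''$ carry the corresponding primes. Positions are compared coordinatewise.

**Definition 3.6 (Agreement).** Contexts $\nu,\nu'$ *agree* if:

- **(A1)** for $1\le i\le k$, one of $\delta_i,\delta'_i$ is a prefix of the other, and $p_i\equiv p'_i \pmod{s+1}$;
- **(A2)** $y\cap R'=y'\cap R$;
- **(A3)** no event of $y\cup\{b\}$ has a senior rival in $y'$, and no event of $y'\cup\{b'\}$ has a senior rival in $y$.

Condition (A2) says that no event is positive in one context and negative in the other.

**Lemma 3.7.** Let $z,z'$ be $J$-linked. Suppose that $\kappa_{J_i}(z)=\kappa_{J_i}(z')$ and $p_i\equiv p'_i\pmod{s+1}$ for $1\le i\le k$. Then their contexts agree.

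### 3.3. Making contexts sequential

The *direction* from $\nu$ to $\nu'$ is the vector of signs of $\mathbf p'-\mathbf p$, an element of $\{-,0,+\}^{k+1}$.

**Lemma 3.8 (Agreement propagates).** Suppose that $\nu$ agrees with $\nu'$, that $\nu'$ agrees with $\nu''$, and that the two steps have the same direction. Then $\nu$ agrees with $\nu''$.

**Lemma 3.9 (Contexts form chains).** One can colour the contexts with at most $w^{3^{k+1}+4}2^L$ colours, and give each context $\nu$ a causally increasing sequence $\gamma(\nu)$ ending in $b$, so that the following holds. Suppose that $\nu,\nu'$ agree and have the same colour, and that neither of $b,b'$ is in conflict with the past of the other. Then one of $\gamma(\nu),\gamma(\nu')$ is a prefix of the other.

For a configuration $z$ with context $\nu$, let $\gamma_J(z)=\gamma(\nu)$. Let $\kappa_J(z)$ consist of the colour of $\nu$ and the residues of $p_1,\dots,p_k$ modulo $s+1$. Lemmas 3.7 and 3.9, together with (C1), give $(\mathrm I_J)$. This completes the induction. Proposition 3.2 follows by combining the colourings for all $J$.

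## 4. From Chains to Labels

Proposition 3.2 says nothing beyond the first active index that is not clean. We call an active index that is not clean *blocked*, and we deal with such indices by looking a bounded number of steps ahead.

Write $z\cdot i=z\cup\{a_i(z)\}$, and extend this notation to words of indices. Let $\kappa^+(z)$ consist of $\kappa(z)$ and a table. For all $i,l\le n$, the table gives the index of $a_l(z)$ in $\mathrm{en}(z\cdot i)$, or $0$ if there is none.

A blocked index $l$ violates (C2), so it has a *blocker* $g$ of one of two kinds:

- a senior rival of $a_l$ in $z'$, whose *distance* is $|[g)\setminus z|$;
- a senior rival of $a'_l$ in $z$, whose *distance* is $|[g)\setminus z'|$.

Distances are at most $s$. Let $d_l$ be the least distance of a blocker of $l$, and put
$$\Phi(z,z')=\sum_{l\text{ blocked}}(s-d_l).$$
Thus $0\le\Phi(z,z')\le ns$.

**Lemma 4.1 (Progress).** Let $z,z'$ be compatible, with $\kappa^+(z)=\kappa^+(z')$ and with a blocked index. Then, for some $i$, the configurations $z\cdot i$ and $z'\cdot i$ are compatible, have a blocked index, and satisfy $\Phi(z\cdot i,z'\cdot i)>\Phi(z,z')$.

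We label an event $c$ by its index in $\mathrm{en}([c))$ and by the partial map $\omega\mapsto\kappa^+([c)\cdot\omega)$ on words $\omega$ of length at most $ns$.

**Theorem 4.2 (Finite nice labelling).** This labelling is nice. Hence every event structure of degree at most $n$ and lag at most $s$ has a nice labelling with $2^{2^{O(n+ns\log n)}}$ labels. For $s=0$, the number of labels is $2^{O(n^24^n)}$.

**Remark 4.3.** Let $e,f$ be rivals of shape $(p,q)$. Starting from $[e)\cap[f)$, the sets $[e)\setminus[f)$ and $[f)\setminus[e)$ can be executed independently. This gives an isometric $p\times q$ grid in the graph of configurations. Hyperbolic domains therefore have finite lag, and Theorem 4.2 contains the hyperbolic case.

Finite lag is more general. It allows flats of any finite dimension, it forbids no finite local pattern, and it is preserved by parallel composition. The theorem does not subsume the special results for degrees two and three.

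## 5. The Number of Labels without Confusion

A conflict-free structure of degree $n$ needs only $n$ labels, by Dilworth's theorem [ABCR94]. We show that independent binary choices already force a double exponential.

Suppose that the vertices of a graph are divided into *levels*. For a set $U$ of levels, write $x\sim_U x'$ if $x=x'$ or if some path from $x$ to $x'$ has all its vertices at levels in $U$.

**Lemma 5.1.** For every $K$ there is a finite triangle-free graph $G_K$ of chromatic number at least $K$, with levels $1,\dots,K$, such that:

1. each level is independent, and each vertex has at most one neighbour in each higher level;
2. if $x\sim_Ux'$ and $x\sim_{U'}x'$, then $x\sim_{U\cap U'}x'$.

The graphs come from Tutte's construction combined with the Hales–Jewett theorem, a technique introduced by Davies [Dav21] and used in [DP26]. Property 2 lets us represent $G_K$ using only $O(\log\log K)$ sequential processes. For this we use the families of linear orders studied by Spencer [Spe71].

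**Theorem 5.2.** For every $k\ge2$ there is a confusion-free event structure of degree at most $2k+2$ whose nice labellings all use at least $2^m$ labels, where $m=\binom{k-1}{\lfloor k/2\rfloor-1}$.

Since $m=\Omega(2^k/\sqrt k)$, Theorems 4.2 and 5.2 give the following.

**Corollary 5.3.** Let $f(n)$ be the least number of labels that suffices for all confusion-free structures of degree at most $n$. Then
$$2^{\Omega(2^{n/2}/\sqrt n)}\le f(n)\le 2^{O(n^24^n)}.$$
The same bounds hold for structures of lag zero.

## 6. Bounded vs Unbounded Lag

The loci of choice in [BMM19] are the *s-cells*. Their analogues in an event structure are the strongly connected components of the union of causality and rivalry. One might expect small s-cells to be enough for a finite labelling. The counterexamples below show that they are not.

A *box* is a triple $(u,v,I)$, where $u,v$ are binary words and $I$ is a compact real interval of positive length. Two words are *comparable* if one is a prefix of the other. Two boxes *meet* if their first words are comparable, their second words are comparable, and their intervals intersect.

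The next lemma adapts Burling's construction [Bur65], presented with probes as in [PKK14]. Chepoi was the first to apply that construction to nice labellings [Che12].

**Lemma 6.1.** For every $k$ there is a finite family of boxes whose meeting graph is triangle-free and has chromatic number at least $k$.

**Theorem 6.2.** Let $S$ be a set of shapes $(p,q)$ on which $p$ is unbounded. There is an event structure with no finite nice labelling that has degree at most eight, all its shapes in $S$, and at most two events in each s-cell.

Together with Theorem 4.2, this answers our first question.

**Corollary 6.3 (Dichotomy).** The Rozoy–Thiagarajan conjecture holds for the event structures whose shapes lie in $S$ if and only if $p$ is bounded on $S$.

## 7. Conclusion and Future Work

Choices and concurrency together do not prevent a finite nice labelling, although they can make the alphabet doubly exponential. Every counterexample to the conjecture must contain minimal conflicts whose pasts differ by arbitrarily many events in both directions. Conversely, any set of shapes that allows this yields a counterexample.

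Two quantitative questions remain. Our bounds place $\log_2\log_2 f(n)$ between about $n/2$ and $2n$, and we do not know the right constant. We also do not know whether the dependence on $s$ in Theorem 4.2 can be substantially reduced.

## Appendix A. Proofs of results in Section 2

**Proof of Lemma 2.2.**

1. Choose conflicting $e\in z$ and $f\in z'$ with $r(e)+r(f)$ least. Then $[e)\cup[f)$ is a configuration that enables both. For the second claim, apply the first to $z\cup\{b\}$ and $z'$.
2. The union of the pasts of the antichain enables all its members.
3. The $s+1$ events $e_0,\dots,e_s$ witnessing $e\ll g$ lie in $[g)$. At most $s$ of them lie outside $[f)$. So one lies in $[f)$, and then so does $e$. ∎

**Proof of Lemma 2.3.** Let $u$ be the union of the pasts. No member of $B$ lies in $u$, since the pasts are incomparable. Define a graph on $B$ by joining two events if one is in conflict with the past of the other.

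The members of an independent set are all enabled at the union of their pasts. So independent sets have size at most $n$.

Suppose that $b$ is in conflict with $[b')$. By Lemma 2.2(1), $b$ has a rival $f\in[b')$. This rival is not senior, so $b\lhd f\lhd b'$ and $|[b)\setminus[b')|\le|[b)\setminus[f)|\le s$.

We claim that if $t$ events are maximal in the past of every member of a nonempty clique $C$, then $|C|\le(ns+1)^{n-t}$. By Lemma 2.2(2) we have $t\le n$, and we use downward induction on $t$.

Let $b^*$ be the $\lhd$-last member of $C$. For each other $b\in C$, choose a maximal event $x(b)$ of $[b)$ outside $[b^*)$. It differs from the $t$ common events, which lie in $[b^*)$. If $t=n$, no such event can exist, so $|C|=1$.

Otherwise, note that $1\le|{\downarrow}x(b)\setminus[b^*)|\le s$. The events of $u\setminus[b^*)$ with a given value of this quantity form an antichain. Hence $x(b)$ takes at most $ns$ values. Each fibre of $x$ is a clique with $t+1$ common maximal events, so
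$$|C|\le1+ns(ns+1)^{n-t-1}\le(ns+1)^{n-t}.$$

Thus cliques have size at most $a=(ns+1)^n$. The Erdős–Szekeres bound on Ramsey numbers gives $|B|<\binom{a+n}{n}\le(a+1)^n\le w$. ∎

## Appendix B. Proofs of results in Section 3

**Lemma B.1 (Aux.).** If $\nu,\nu'$ satisfy (A1), then:

1. $p_i\le p'_i$ implies $R_i\subseteq R'_i$, for $0\le i\le k$;
2. $p_i<p'_i$ implies $h_i\ll h'_i$, for $1\le i\le k$;
3. $[b)\subseteq[b')$ implies $\mathbf p\le\mathbf p'$.

Moreover:

4. a set of pairwise agreeing contexts whose pasts $[b)$ are pairwise incomparable has at most $w$ members.

*Proof.* Items 1 and 2 are immediate from the definitions.

For item 3, clearly $p_0\le p'_0$. If $p'_i<p_i$ for some $i\ge1$, then $\delta'_i$ is a proper prefix of $\delta_i$. It therefore lies in $[b)\subseteq[b')$, contrary to its definition.

For item 4, it suffices to consider finite sets. By (A3) and Lemma 2.2(1), the union of the sets $y$ is a configuration. It contains every past $[b)$ and, by (A3), no senior rival of any $b$. Apply Lemma 2.3. ∎

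**Proof of Lemma 3.7.** Condition (A1) follows from the statements $(\mathrm I_{J_i})$ and the hypothesis on residues. Condition (A3) holds because $z\cup z'$ is conflict-free and $j$ satisfies (C2).

For (A2), suppose that $e$ is a minimal event of $(y'\cap R)\setminus y$. Since $y'\cap R$ is downward closed, $[e)\subseteq y\subseteq z$. Since $e\in R\setminus y$, we have $e\notin z$. Finally, $e$ lies in $z'$, which is compatible with $z$.

Thus $e=a_l(z)$ for an active index $l$. From $r(e)<r(b)$ we get $l<j$, and hence $l\in J$. So $e$ is the last event of some $\gamma_{J_i}(z)$. This gives $h_i\le e$, contradicting $e\in R_i$.

Therefore $y'\cap R\subseteq y\cap R'$. The other inclusion is symmetric. ∎

**Proof of Lemma 3.8.** In each coordinate, $p'_i$ lies between $p_i$ and $p''_i$. This gives (A1) for $\nu,\nu''$. By Lemma B.1(1), it also gives $R\cap R''\subseteq R'$.

Let $e\in y\cap R''$. Then $e\in R'$, so (A2) gives first $e\in y'$ and then $e\in y''$. Together with the symmetric argument, this proves (A2).

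For (A3), suppose that $g\in y''$ is a senior rival of some $e\in y\cup\{b\}$. We show that $g\in R'_i$ for every $i$. If $p''_i\le p'_i$, then $g\in R''_i\subseteq R'_i$. Otherwise $p_i<p'_i$, because the two steps have the same direction. There are two cases.

- If $i=0$, then $r(g)\le r(e)\le p_0<p'_0$, so $g\in R'_0$.
- If $i\ge1$ and $g\notin R'_i$, then $h_i\ll h'_i\le g$. Lemma 2.2(3) gives $h_i\in[e)\subseteq y\subseteq R_i$, which is impossible.

So $g\in y''\cap R'\subseteq y'$, contradicting (A3) for $\nu,\nu'$. The other half of (A3) follows by exchanging $\nu$ and $\nu''$. ∎

**Proof of Lemma 3.9.** We refine a colouring in four steps.

*Step 1: comparable positions.* Let $\sigma$ be a direction containing both $+$ and $-$. By Lemma 3.8, agreement in direction $\sigma$ is a strict partial order on contexts. By Lemma B.1(3,4), its chains have at most $w$ members.

Colour each context by its height in each of these orders and by the index of $b$ in $\mathrm{en}(y)$. This uses at most $w^{3^{k+1}}n$ colours.

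Agreeing contexts of the same colour now have comparable positions. If their positions are equal, then $\delta_i=\delta'_i$ for all $i$, so $R=R'$, then $y=y'$ by (A2), and finally $b=b'$. The contexts therefore coincide.

Write $\nu\sqsubseteq\nu'$ if the two contexts have the same colour, agree, and satisfy $\mathbf p\le\mathbf p'$. In that case $R\subseteq R'$ and $y=y'\cap R$.

Any two contexts $\nu,\nu'\sqsubseteq\nu''$ agree with each other. Indeed:

- $\delta_i$ and $\delta'_i$ are prefixes of $\delta''_i$, of congruent lengths;
- both sides of (A2) equal $y''\cap R\cap R'$;
- (A3) follows from $y,y'\subseteq y''$ and agreement with $\nu''$.

Hence the predecessors of a context form a finite sequence, linearly ordered by $\sqsubseteq$, with distinct positions.

*Step 2: transitivity.* For a configuration $y$, let $N(y)$ be the set of events $g\notin y$ that are not in conflict with $y$ and satisfy $|{\downarrow}g\setminus y|\le s+1$. Each such event ends an execution of length at most $s+1$ from $y$, so $|N(y)|\le L$. If $y\subseteq y^\circ\subseteq y'$, then $N(y)\cap N(y')\subseteq N(y^\circ)$.

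By induction on $p_0+\dots+p_k$, choose injections $\lambda_\nu:N(y)\to\{1,\dots,L\}$. If $\nu$ has a strict predecessor, let $\nu^\circ$ be the last one, and make $\lambda_\nu$ coincide with $\lambda_{\nu^\circ}$ on their common domain. By the inclusion just noted and induction, $\lambda_\nu$ and $\lambda_{\nu'}$ coincide on their common domain whenever $\nu\sqsubseteq\nu'$.

Add to the colour of $\nu$ the set
$$\{\lambda_\nu(g): g\in N(y)\text{ is a senior rival of }b\},$$
and restrict $\sqsubseteq$ to the refined colour classes. We claim that $\sqsubseteq$ is now transitive.

Let $\nu\sqsubseteq\nu'\sqsubseteq\nu''$. Conditions (A1) and (A2) for $\nu,\nu''$ are immediate, and $y\subseteq y'\subseteq y''$. So (A3) can fail only if $b$ has a senior rival $g\in y''$.

Such a $g$ is not in $y'$, by (A3) for $\nu,\nu'$. It is not in conflict with $y'$, and $|{\downarrow}g\setminus[b)|\le s+1$. Hence $g\in N(y)\cap N(y')$, and $\lambda_\nu(g)=\lambda_{\nu'}(g)$. The colours of $\nu,\nu'$ are equal and $\lambda_{\nu'}$ is injective, so $g$ is a senior rival of $b'$. This contradicts (A3) for $\nu',\nu''$.

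Each colour class is therefore a forest under $\sqsubseteq$.

*Step 3: nested pasts.* For a context $\nu$, list the contexts $\nu_1\sqsubseteq\dots\sqsubseteq\nu_t=\nu$ on its branch, and order their pasts by inclusion. By Lemma B.1(3), no past is contained in an earlier one. By Lemma B.1(4), the width is at most $w$.

Run the algorithm of Theorem 2.4 on this list. Add to the colour of $\nu$ the chain assigned to its own past. The list of a predecessor is a prefix of this list, so the runs are consistent. Thus, for distinct $\nu\sqsubseteq\nu'$ of the same colour, we have $[b)\subsetneq[b')$.

*Step 4: causal chains.* Join distinct events $e,f$ if one is enabled at the past of the other. Suppose that $e\lhd f$ are joined. If $f$ is enabled at $[e)$, then $[f)=[e)$ by comparison of ranks. So in either case $e\in\mathrm{en}([f))$.

Each event therefore has fewer than $n$ earlier neighbours, and the graph has a proper $n$-colouring. Add the colour of $b$ to that of $\nu$. For distinct $\nu\sqsubseteq\nu'$ of the same colour, the configuration $[b')$ contains $[b)$ but does not enable $b$. Consequently,
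$$b<b'\quad\text{or}\quad b\text{ is in conflict with }[b').\tag{$*$}$$

Let $\gamma(\nu)$ list the events $b^\circ\le b$ belonging to contexts $\nu^\circ\sqsubseteq\nu$ of the same colour, in the order of those contexts. By $(*)$, this sequence is causally increasing. It ends in $b$.

Now let $\nu\ne\nu'$ satisfy the hypotheses of the lemma. By Step 1 we may assume $\nu\sqsubseteq\nu'$, and then $(*)$ gives $b<b'$. Consider a context $\nu^\circ\sqsubseteq\nu$ of the same colour. If $b^\circ\le b$, then $b^\circ\le b'$. Conversely, if $b^\circ\le b'$, then $b^\circ$ is not in conflict with $[b)$, so $b^\circ\le b$ by $(*)$. Hence $\gamma(\nu)$ is a prefix of $\gamma(\nu')$.

The number of colours is at most $w^{3^{k+1}}n\cdot2^L\cdot w^2\cdot n$, and $n\le w$. ∎

**Proof of Proposition 3.2.** Let $\kappa(z)$ record, for every nonempty $J$, the colour $\kappa_J(z)$ and the length of $\gamma_J(z)$ modulo $s+1$. Use arbitrary values when $z$ enables fewer than $\max J$ events.

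Since $s+1\le w$, a set $J$ of size $k+1$ contributes at most $w^{3^{k+1}+k+5}2^L\le w^{3\cdot3^{|J|}}2^L$ values. As $\sum_J3^{|J|}\le4^n$, there are at most $M$ colours.

Given $z,z',j$ as in the statement, let $J$ consist of $j$ and the active indices below it. Then $z,z'$ are $J$-linked. By $(\mathrm I_J)$, one of $\gamma_J(z),\gamma_J(z')$ is a prefix of the other. Their lengths are equal or differ by at least $s+1$, which gives the conclusion. ∎

## Appendix C. Proofs of results in Section 4

**Proof of Lemma 4.1.** Let $j$ be the least blocked index, and let $g$ be a blocker of $j$ at distance $d_j$. By symmetry, assume that $g\in z'$ is a senior rival of $a_j$. Then $g\notin z$.

A minimal event of ${\downarrow}g\setminus z$ is enabled at $z$; call it $a_i$. Since $a_i\le g\lhd a_j$, we have $i<j$. The index $i$ is active, and all active indices up to $i$ are clean. So Proposition 3.2 applies to $i$. As $a_i\in z'$ and $a'_i\notin z'$, it gives $a_i\ll a'_i$.

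*The extensions are compatible.* Their union is $z\cup z'\cup\{a'_i\}$. If $a'_i$ were in conflict with $z$, it would have a rival $f\in z$. Since $i$ is clean, $a'_i$ would be the senior of the two. Lemma 2.2(3) would give $a_i<f$, and hence $a_i\in z$, which is false.

*Blocked indices persist.* Let $l$ be blocked, so that $l\ne i$. If $a_l\in z'$, then $a_l$ is not in conflict with $a_i\in z'$, and it remains enabled at $z\cdot i$. If $a'_l\in z$, then $a'_l$ is not in conflict with $a'_i$, by the previous paragraph, and it remains enabled at $z'\cdot i$.

The tables in $\kappa^+(z)$ and $\kappa^+(z')$ are equal. So in either case both $a_l$ and $a'_l$ remain enabled, with the same new index. This index is still active, and it keeps its blockers at distances no larger than before. Distinct indices $l$ receive distinct new indices.

*The potential increases.* In particular, $a_j$ remains enabled at $z\cdot i$, so $a_i\ne g$. Hence $a_i\in[g)$, and the distance of $g$ drops by one. Newly blocked indices contribute nonnegative terms. ∎

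**Proof of Theorem 4.2.** Suppose that co-initial events $c,c'$ have the same label. The configurations $z=[c)$ and $z'=[c')$ are compatible, and $c=a_j$ and $c'=a'_j$ for the same $j$. This index is clean, because $c$ is not in conflict with $z'$ and $c'$ is not in conflict with $z$.

If no index is blocked, Proposition 3.2 makes $c,c'$ equal or causally ordered. This is impossible for co-initial events.

Otherwise, we can apply Lemma 4.1 successively $ns+1$ times. These applications need equality of $\kappa^+$ after words of lengths $0,\dots,ns$, which the labels guarantee. We obtain $\Phi>ns$, a contradiction.

There are at most $(n+1)^{ns}$ words of length at most $ns$. So the number of labels is at most
$$n\,\bigl(M(n+1)^{n^2}+1\bigr)^{(n+1)^{ns}}.$$
Since $\log_2M=3\cdot4^nn^2\log_2(ns+2)+2^n(n+1)^{s+1}$, both estimates follow. ∎

## Appendix D. Proofs of results in Section 5

A *line* in $V^H$ is a word $\ell\in(V\cup\{*\})^H$ containing at least one $*$. For $v\in V$, the word $\ell(v)$ is obtained by replacing every $*$ by $v$. The Hales–Jewett theorem [HJ63] states that for every finite $V$ and every $K$ there is an $H$ such that each $K$-colouring of $V^H$ is constant on $\{\ell(v):v\in V\}$ for some line $\ell$.

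**Proof of Lemma 5.1.** Let $G_1$ be a single vertex. Given $G_K$ with vertex set $V$, choose $H$ as above. The graph $G_{K+1}$ has the independent set $V^H$ as level $K+1$. For each line $\ell$, it also has a separate copy of $G_K$, with vertices $(\ell,v)$ at their old levels. Each $(\ell,v)$ is joined to $\ell(v)$.

Property 1 is preserved. A word has at most one neighbour in each copy, so no triangle appears. In a proper $K$-colouring of $G_{K+1}$, the copy attached to a monochromatic line would use at most $K-1$ colours. Thus $\chi(G_{K+1})\ge K+1$.

For property 2, let $\pi$ fix each word and send $(\ell,v)$ to $\ell(v)$. Let $x,x'$ have levels in $U$. We describe $\sim_U$ in two cases.

- If $K+1\notin U$, then $x\sim_Ux'$ if and only if $x=(\ell,v)$ and $x'=(\ell,v')$ with $v\sim_Uv'$ in $G_K$.
- If $K+1\in U$, then $x\sim_Ux'$ if and only if $\pi(x)$ and $\pi(x')$ are letterwise $\sim_U$-related in $G_K$.

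The first description is clear. In the second, necessity follows by considering one edge at a time. For sufficiency, note that $x$ is equal or adjacent to $\pi(x)$, and likewise for $x'$. We can pass from $\pi(x)$ to $\pi(x')$ by changing one letter at a time, through the copy attached to the line with a single $*$ in that position.

Now let $x\ne x'$ be related by both $\sim_U$ and $\sim_{U'}$. Their levels lie in $U\cap U'$. If both sets contain $K+1$, apply the induction hypothesis to each letter.

Otherwise $x=(\ell,v)$ and $x'=(\ell,v')$. Both $v\sim_Uv'$ and $v\sim_{U'}v'$ hold, either directly or by reading a starred position of $\ell$. The induction hypothesis gives the required path inside this copy. ∎

**Proof of Theorem 5.2.** *Orders on levels.* Let $\mathcal X$ be the family of the $m$ subsets of $\{1,\dots,k\}$ that have size $\lfloor k/2\rfloor$ and contain $1$, listed in some order. Take $K=2^m$, and identify the levels of $G_K$ with $\{0,1\}^{\mathcal X}$.

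For $1\le i\le k$, define a lexicographic order $<_i$ on levels. At the first coordinate $X$ where two levels differ, the smaller level is the one with entry $1$ if $i\in X$, and the one with entry $0$ otherwise.

Each member of $\mathcal X$ is nonempty and proper, and any two distinct members cut $\{1,\dots,k\}$ into four nonempty parts. So, for any one or two coordinates, some order prefers any prescribed entries there. Let $\alpha,\beta$ be levels, possibly equal, and let $\eta\notin\{\alpha,\beta\}$. Consider the first coordinates where $\eta$ differs from $\alpha$ and from $\beta$. We obtain an $i$ with $\eta<_i\alpha$ and $\eta<_i\beta$.

*Forests.* Put $U_i(\alpha)=\{\beta:\beta\ge_i\alpha\}$. Let $F_i$ consist of the pairs $(\alpha,C)$, where $C$ is a component of the subgraph induced by the levels in $U_i(\alpha)$. Declare $(\alpha,C)\le(\beta,C')$ if $\alpha\le_i\beta$ and $C\supseteq C'$. This is a finite forest. Send a vertex $v$ of level $\alpha$ to the node $t_i(v)=(\alpha,C)$ with $v\in C$.

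Let $v\ne v'$ have levels $\alpha,\beta$. The nodes $t_i(v),t_i(v')$ are comparable exactly when $v\sim_{W_i}v'$, where $W_i=U_i(\alpha)\cup U_i(\beta)$. By the choice of the orders, $\bigcap_iW_i=\{\alpha,\beta\}$.

By Lemma 5.1(2), comparability for all $i$ is therefore equivalent to $v\sim_{\{\alpha,\beta\}}v'$. By Lemma 5.1(1), one level induces no edges, and two levels induce stars centred in one of them. So this condition holds exactly when $v,v'$ are adjacent.

*The event structure.* Represent the nodes of each $F_i$ by nonempty binary words, so that the forest order becomes the prefix order. Take $k$ disjoint copies of the nonempty binary words as events. Within each copy, causality is the prefix order and incomparable words are in conflict.

For every vertex $v$, add an event $e_v$ whose past consists of the nonempty prefixes of $t_i(v)$ in copy $i$, for all $i$. Give it only the conflicts it inherits.

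The rivals are exactly the sibling pairs of words, so the structure is confusion-free. Events $e_v,e_{v'}$ are co-initial exactly when $v,v'$ are adjacent. A configuration enables at most two events in each copy and, since $G_K$ is triangle-free, at most two events $e_v$. The degree is thus at most $2k+2$. Every nice labelling properly colours $G_K$, so it uses at least $K$ labels. ∎

## Appendix E. Proofs of results in Section 6

**Proof of Lemma 6.1.** For a family $F$ of boxes and a triple $P=(u,v,I)$ of the same form, let $F_P$ consist of the boxes $(\tilde u,\tilde v,\tilde I)\in F$ such that $\tilde u$ is comparable with $u$ and $\max\tilde I\ge\min I$. Call $P$ a *probe* if no two boxes of $F_P$ meet and each of them satisfies:

- $\tilde u$ is a prefix of $u$;
- $\tilde v$ is incomparable with $v$;
- $\tilde I\supseteq I$.

For each $k$ we construct a triangle-free family $F$ and a finite set of probes with pairwise incomparable first words. All intervals lie in $[0,1]$, and every proper colouring uses at least $k$ colours on some $F_P$. For $k=1$, take the box $(\varepsilon,0,[0,1])$ and the probe $(\varepsilon,1,[0,1])$.

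For the inductive step, keep $F$ and treat each probe $P=(u,v,I)$ as follows. Let $I^-$ and $I^+$ be the first and last thirds of $I$. Insert a copy $F^P$ of $F$, with its probes, by prefixing $u$ to first words, prefixing $v0$ to second words, and rescaling $[0,1]$ to $I^-$. For each probe $Q=(u',v',I')$ of this copy, add the box
$$B_Q=(u'0,\ v0,\ [\min I',\max I]).$$

The boxes added for $P$ meet no old box, because such a box would lie in $F_P$ and have its second word comparable with $v$. They meet no box added for another probe, because the first words are incomparable. The box $B_Q$ meets exactly the members of $F^P_Q$, and no two of these meet. So the new family is triangle-free.

As new probes take $(u'1,v',I')$ and $(u'0,v1,I^+)$, for all $P$ and $Q$. Their first words are pairwise incomparable. Their sets of boxes are $F_P\cup F^P_Q$ and $F_P\cup\{B_Q\}$ respectively. The probe conditions follow from those for $P$ and $Q$ and from the definition of $B_Q$.

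Given a proper colouring, choose $P$ with at least $k$ colours on $F_P$, and then $Q$ with at least $k$ colours on $F^P_Q$. If $F_P\cup F^P_Q$ has only $k$ colours, both parts use the same ones. In that case $B_Q$ has a further colour. So one of the two new probes sees at least $k+1$ colours. ∎

**Proof of Theorem 6.2.** Translate the intervals of the $k$-th family of Lemma 6.1 by $2k$, and take the union over all $k$. Enlarge the intervals slightly so that all endpoints are distinct and the meeting graph is unchanged. This graph is triangle-free and has infinite chromatic number. The endpoints can be listed in an increasing sequence.

*Trees of choices.* Fix $(p^*,q^*)\in S$. We build an event structure with a configuration $Z_u$ for each binary word $u$, starting from $Z_\varepsilon=\emptyset$.

Above all of $Z_u$, add two mutually concurrent chains $A_{u0}$ and $A_{u1}$, of $p^*$ and $q^*$ events. Then add two conflicting events $t_{u0},t_{u1}$, with $[t_{ua})=Z_u\cup A_{ua}$ for $a\in\{0,1\}$. Put
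$$Z_{ua}=Z_u\cup A_{u0}\cup A_{u1}\cup\{t_{ua}\}.$$

All other conflicts are inherited, so every shape is $(p^*,q^*)$. The configurations $Z_u,Z_{u'}$ are compatible exactly when $u,u'$ are comparable. If $u$ is the longest word with $Z_u\subseteq z$, the events enabled at $z$ lie on the two chains $A_{ua}\cup\{t_{ua}\}$. The degree is therefore two.

*The event structure.* Take two independent copies of this structure, with configurations $Z_u$ and $Z'_v$. Add two further independent chains $x_1<x_2<\cdots$ and $\tau_1<\tau_2<\cdots$.

We will choose a strictly increasing map $\varphi$ from endpoints to positive integers, and an integer $m_B\ge1$ for each box. For $B=(u,v,[l,r])$, add an event $e_B$ with past
$$Z_u\cup Z'_v\cup{\downarrow}x_{m_B}\cup{\downarrow}\tau_{\varphi(l)}.$$
Declare $e_B\,\#\,\tau_{\varphi(r)}$, and close conflict under inheritance.

The only new rivals are the declared pairs. The two differences between the pasts of such a pair have sizes
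$$|Z_u|+|Z'_v|+m_B\qquad\text{and}\qquad\varphi(r)-\varphi(l)-1.$$
Define $\varphi$ from left to right, giving each left endpoint the next larger integer. On reaching the right endpoint of $B$, we can prescribe any sufficiently large values for the two sizes. Since $p$ is unbounded on $S$ and $q\ge p$, we can make them a shape in $S$.

*Verification.* Events $e_B,e_{B'}$ are co-initial exactly when the boxes meet, so there is no finite nice labelling. A configuration enables at most two events in each tree, one in each of the two further chains, and two events $e_B$. The degree is therefore at most eight.

Finally, follow causality forwards and rivalry in either direction. No path returns to a tree or to the chain of the $x_i$ after leaving it. Inside a tree, the only cycles join $t_{u0}$ and $t_{u1}$. Among the remaining events, give $\tau_i$ the value $i$ and $e_B$ the value $\varphi(r)$. Strict causality increases this value and rivalry preserves it. Hence every s-cell is a single event or a pair of rivals. ∎
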